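\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ver}{vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\lE}{\mathrm{g}}

\numberwithin{equation}{section}

\begin{document}

\title[Ehrhart coefficients and successive minima]{A note on Ehrhart coefficients and\\ successive minima of parallelepipeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bey, Henk, Henze and Linke proved that the Ehrhart coefficients of a lattice parallelepiped are bounded by the elementary symmetric functions of the reciprocal successive minima of its difference body. We give a short proof of this theorem. After a greedy renumbering of the generators, the inequality holds term by term. This also determines the cases of equality for the intermediate coefficients. The companion bound for lattice zonotopes is obtained by expanding a determinant.
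\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body. We write $\vol(K)$ for its volume, $\LE(K)=\#(K\cap\Z^n)$ for its number of lattice points and $DK=K-K$ for its difference body. Linear hull and interior are denoted by $\lin$ and $\inter$, and $[n]=\{1,\dots,n\}$. If $K$ is $0$-symmetric and $\Lambda$ is an $n$-dimensional lattice, the $j$th \emph{successive minimum} $\lambda_j(K,\Lambda)$ is the least $\lambda>0$ for which $\lambda K$ contains $j$ linearly independent points of $\Lambda$. The lattice is dropped from the notation when it is the standard one. Our basic tool is Minkowski's second theorem (cf.~\cite[Thm.~23.1]{Gruber}).

\begin{theorem}[Minkowski, 1896]\label{thm_mink}
Every $0$-symmetric convex body $K\subset\R^n$ and every $n$-dimensional lattice $\Lambda$ satisfy
\[
\frac{\vol(K)}{2^n\det\Lambda}\leq\prod_{j=1}^n\frac1{\lambda_j(K,\Lambda)}.
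\]
\end{theorem}

Betke, Henk and Wills \cite{BHW} conjectured a counterpart for the number of lattice points. In its version for arbitrary convex bodies it asserts that
\begin{equation}\label{eq:conj}
\LE(K)\leq\prod_{j=1}^n\left\lfloor\frac1{\lambda_j(DK)}+1\right\rfloor.
\end{equation}
This is known for $n\leq3$ \cite{BHW,Malikiosis}. In general dimension, Wang and Xue \cite{WangXue} recently obtained the upper bound $\prod_{j=1}^n(1/\lambda_j(DK)+j)$. Earlier results are surveyed in \cite{AlievHenk}.

For a lattice polytope $P$, Ehrhart's theorem \cite{Ehrhart} provides numbers $\lE_i(P)$ with $\LE(kP)=\sum_{i=0}^n\lE_i(P)k^i$ for all positive integers $k$. If we put
\[
\sigma_i(P)=\sum_{J\subseteq[n],\,\#J=i}\ \prod_{j\in J}\frac1{\lambda_j(DP)},
\]
then the inequalities $\lE_i(P)\leq\sigma_i(P)$, $0\leq i\leq n$, add up to \eqref{eq:conj} without the rounding. Bey, Henk, Henze and Linke showed that they fail for some polytopes, but hold for parallelepipeds \cite[Thm.~1.2]{BHHL}.

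\begin{theorem}[Bey, Henk, Henze, Linke, 2011]\label{thm_parall}
Every $n$-dimensional lattice parallelepiped $Z\subset\R^n$ satisfies
\[
\lE_i(Z)\leq\sigma_i(Z),\quad i=0,\dots,n.
\]
\end{theorem}

The purpose of this note is to simplify the proof of this theorem. Both sides are sums of $\binom ni$ terms, indexed by sets of generators on the left and by sets of successive minima on the right. The proof in \cite{BHHL}, the only one we are aware of, applies Theorem~\ref{thm_mink} to each term on the left, and we keep this idea. The difficulty is then to match the terms of the two sums. In \cite{BHHL} a bijection is extracted, separately for each $i$, from a non-vanishing determinant of order $\binom ni$ in the exterior algebra. A further lemma compares the successive minima of a section with those left over by a complementary subspace.

We show that no such matching theorem is needed. If the $n$ generators are numbered greedily, then the identity is a suitable bijection, for all $i$ at once. The numbering is an instance of Steinitz' exchange argument. A similar permutation of coordinates occurs in Davenport's lemma in Diophantine approximation (cf.~\cite[Ch.~IV]{Schmidt}). Apart from basic facts on lattices, the proof uses only Theorem~\ref{thm_mink}, whose restriction to lattice parallelepipeds is the case $i=n$ of the assertion. Since one numbering serves all $i$, we can also describe the extremal parallelepipeds.

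\begin{corollary}\label{cor_equal}
Let $1\leq i\leq n-1$. An $n$-dimensional lattice parallelepiped $Z$ satisfies $\lE_i(Z)=\sigma_i(Z)$ if and only if its generators are integer multiples of the vectors of a basis of $\Z^n$.
\end{corollary}

Two more classes of polytopes are treated in \cite[Thms.~1.3 and~1.4]{BHHL}. The first consists of the lattice zonotopes, that is, the Minkowski sums of finitely many segments with endpoints in $\Z^n$.

\begin{theorem}[Bey, Henk, Henze, Linke, 2011]\label{thm_zono}
Every $n$-dimensional lattice zonotope $Z\subset\R^n$ satisfies
\[
\lE_i(Z)\leq\frac{n!}{i!}\vol(Z)\prod_{j=i+1}^n\lambda_j(DZ)\leq\frac{n!}{i!}\,\sigma_i(Z),\quad i=0,\dots,n.
\]
\end{theorem}

The original proof works with projections of $Z$ and of the lattice, and with Minkowski's lower bound for the volume. We replace these by the expansion of a determinant.

The second class is due to Liu \cite{Liu}. Let $\pi_i:\R^n\to\R^i$ be the projection onto the first $i$ coordinates. An $n$-dimensional polytope is \emph{lattice-face} if $\pi_i(H\cap\Z^n)=\Z^i$ whenever $H$ is an affine subspace of dimension $i<n$ spanned by some of its vertices.

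\begin{theorem}[Bey, Henk, Henze, Linke, 2011]\label{thm_latface}
Let $P\subset\R^n$ be a lattice-face polytope with $P=-P$ or $0\in\ver(P)$, and let $SP=\conv(P\cup-P)$. Then
\[
\lE_i(P)\leq\sum_{J\subseteq[n],\,\#J=i}\ \prod_{j\in J}\frac2{\lambda_j(SP)},\quad i=1,\dots,n.
\]
For $P=-P$ the right hand side equals $\sigma_i(P)$.
\end{theorem}

Section~2 contains the proofs of Theorem~\ref{thm_parall}, Corollary~\ref{cor_equal} and Theorem~\ref{thm_zono}. For completeness, Theorem~\ref{thm_latface} is proved in Section~3. There we claim no new idea and only condense the argument of \cite{BHHL}.

\section{Lattice zonotopes}

Throughout this section $\lambda_j$ stands for $\lambda_j(DZ)$. Up to a lattice translation, an $n$-dimensional lattice parallelepiped has the form $Z=\sum_{j=1}^n[0,v_j]$ with linearly independent $v_1,\dots,v_n\in\Z^n$. For $J\subseteq[n]$ let
\[
L_J=\lin\{v_j:j\in J\},\qquad \Pi_J=\sum_{j\in J}[0,1)\,v_j,\qquad N_J=\#(\Pi_J\cap\Z^n),
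\]
where $\Pi_\emptyset=\{0\}$. The half-open parallelepiped $\Pi_J$ is a fundamental cell of the sublattice $\sum_{j\in J}\Z v_j$ of $\Z^n\cap L_J$. Hence $N_J$ is the index of this sublattice, that is,
\begin{equation}\label{eq:index}
N_J=\frac{\vol_{\#J}(\Pi_J)}{\det(\Z^n\cap L_J)}.
\end{equation}
Splitting $[0,k]$ into $[0,1),\dots,[k-1,k)$ and $\{k\}$ in each coordinate partitions $kZ$ into lattice translates of the sets $\Pi_J$, with $k^{\#J}$ translates for each $J$. This gives the familiar formula (cf.~\cite{Shephard,Stanley})
\begin{equation}\label{eq:gi}
\lE_i(Z)=\sum_{J\subseteq[n],\,\#J=i}N_J.
\end{equation}

The numbering of the generators comes from the following observation.

\begin{lemma}\label{lem_order}
Let $F_1\subseteq\dots\subseteq F_n$ be linear subspaces of $\R^n$ with $\dim F_j<j$. Then every basis of $\R^n$ can be numbered $v_1,\dots,v_n$ so that
\[
F_j\cap\lin\{v_j,\dots,v_n\}=\{0\},\quad j=1,\dots,n.
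\]
\end{lemma}

\begin{proof}
We go through $j=n,n-1,\dots,1$. The space $F_j+\lin\{v_{j+1},\dots,v_n\}$ has dimension less than $n$, so it misses a vector of the basis, which we call $v_j$. Then
\[
F_j\cap\lin\{v_j,\dots,v_n\}=F_j\cap\lin\{v_{j+1},\dots,v_n\}.
\]
The right hand side is $\{0\}$. This is trivial for $j=n$, and for $j<n$ it follows from $F_j\subseteq F_{j+1}$ and the previous step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_parall}]
The spaces $F_j=\lin(\inter(\lambda_jDZ)\cap\Z^n)$ increase with $j$, and $\dim F_j<j$ by the definition of $\lambda_j$. Number the generators of $Z$ as in Lemma~\ref{lem_order}. By \eqref{eq:gi} it suffices to show that
\begin{equation}\label{eq:termwise}
N_J\leq\prod_{j\in J}\frac1{\lambda_j}\quad\text{for all }J\subseteq[n].
\end{equation}
For $J=\emptyset$ both sides are $1$. So let $J=\{j_1<\dots<j_i\}$ and $1\leq l\leq i$. The subspace $\lin\{v_{j_l},v_{j_{l+1}},\dots,v_{j_i}\}$ has codimension $l-1$ in $L_J$ and meets $F_{j_l}$ only in the origin. Thus $\dim(F_{j_l}\cap L_J)<l$. Consequently $\inter(\lambda_{j_l}DZ)$ does not contain $l$ linearly independent lattice points of $L_J$, and so
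\[
\lambda_l(DZ\cap L_J,\Z^n\cap L_J)\geq\lambda_{j_l}.
\]
The body $DZ\cap L_J=\sum_{j\in J}[-v_j,v_j]$ has volume $2^i\vol_i(\Pi_J)$. Therefore \eqref{eq:index} and Theorem~\ref{thm_mink}, applied in $L_J$, yield
\[
N_J=\frac{\vol_i(DZ\cap L_J)}{2^i\det(\Z^n\cap L_J)}\leq\prod_{l=1}^i\frac1{\lambda_{j_l}}.\qedhere
\]
\end{proof}

We turn to the cases of equality.

\begin{proof}[Proof of Corollary \ref{cor_equal}]
Keep the numbering above, and call $J$ \emph{tight} if equality holds in \eqref{eq:termwise}. Under addition modulo $\sum_{j=1}^n\Z v_j$, the sets $A_J=\Pi_J\cap\Z^n$ are subgroups of the finite abelian group $A_{[n]}$. They satisfy $A_I\cap A_J=A_{I\cap J}$ and $A_I+A_J\subseteq A_{I\cup J}$, whence
\[
N_I\,N_J\leq N_{I\cap J}\,N_{I\cup J}.
\]
Together with \eqref{eq:termwise} this shows that intersections and unions of tight sets are tight. If $\lE_i(Z)=\sigma_i(Z)$, then all $i$-element sets are tight. Since $1\leq i\leq n-1$, so are all singletons, and hence so is $[n]$. It follows that
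\[
|\det(v_1,\dots,v_n)|=N_{[n]}=\prod_{j=1}^nN_{\{j\}},
\]
so the integer vectors $v_j/N_{\{j\}}$ form a basis of $\Z^n$.

Conversely, if the generators are integer multiples of a basis, a unimodular transformation turns $Z$ into a box $\prod_j[0,d_j]$ with integers $d_1\geq\dots\geq d_n\geq1$. Then $\lambda_j=1/d_j$ and $\LE(kZ)=\prod_j(kd_j+1)$, which gives equality for all $i$.
\end{proof}

Now let $Z=\sum_{k=1}^m[0,v_k]$, $v_k\in\Z^n$, be any $n$-dimensional lattice zonotope. For $J\subseteq[m]$ let $V_J$ be the matrix with columns $v_k$, $k\in J$. Stanley's formula \cite[Exer.~31, p.~272]{Stanley} states that
\begin{equation}\label{eq:stanley}
\lE_i(Z)=\sum_J\gcd(i\text{-minors of }V_J),
\end{equation}
where $J$ runs over the $i$-element subsets of $[m]$ for which $V_J$ has rank $i$, and the empty set contributes $1$. For $i=n$ it reads $\vol(Z)=\sum_{\#J=n}|\det V_J|$.

\begin{proof}[Proof of Theorem \ref{thm_zono}]
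Fix a set $J$ occurring in \eqref{eq:stanley}. Since $\lambda_jDZ$ contains $j$ linearly independent lattice points, we can successively pick $b_j\in\lambda_jDZ\cap\Z^n$, $j=i+1,\dots,n$, extending the columns of $V_J$ to a basis of $\R^n$. By Laplace expansion, the determinant of this basis is a non-zero multiple of the greatest common divisor of the $i$-minors of $V_J$. Writing $b_j=\lambda_j\sum_{k=1}^mc_{kj}v_k$ with $|c_{kj}|\leq1$ and expanding multilinearly, we get
\begin{align*}
\gcd(i\text{-minors of }V_J)&\leq|\det(V_J,b_{i+1},\dots,b_n)|\\
&\leq(n-i)!\,\lambda_{i+1}\cdots\lambda_n\sum_{J\subseteq B\subseteq[m],\,\#B=n}|\det V_B|.
\end{align*}
Each $B$ contains at most $\binom ni$ of the sets $J$, so summing over $J$ proves the first inequality. For the second, note that $\vol(DZ)=2^n\vol(Z)$. Theorem~\ref{thm_mink} thus gives $\vol(Z)\,\lambda_{i+1}\cdots\lambda_n\leq(\lambda_1\cdots\lambda_i)^{-1}\leq\sigma_i(Z)$.
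\end{proof}

The factor $(n-i)!$ above is the trivial bound for an $(n-i)$-minor of $(c_{kj})$. Using Hadamard's inequality instead replaces $n!/i!$ by $\binom ni(n-i)^{(n-i)/2}$ for $i<n$. This is the improved constant which is deduced in \cite{BHHL} from a result of Henk, Linke and Wills \cite{HLW}.

\section{Lattice-face polytopes}

As in \cite{BHHL}, we start from Liu's description of the Ehrhart coefficients \cite[Thm.~1.1]{Liu} and lift lattice points from the projections.

\begin{theorem}[Liu, 2009]\label{thm_liu}
A lattice-face polytope $P\subset\R^n$ satisfies $\lE_i(P)=\vol_i(\pi_i(P))$ for $i=1,\dots,n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_latface}]
Let $\mu>0$. We claim that every $z\in\mu\,\pi_i(SP)\cap\Z^i$ has a preimage in $\mu\,SP\cap\Z^n$. This is clear for $i=n$, so let $i<n$. Triangulate the boundary of $\pi_i(SP)$ without new vertices and cone from the origin. This gives $w_1,\dots,w_i\in\ver(P)$ with linearly independent projections such that
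\[
z=\sum_{k=1}^i\gamma_k\,\pi_i(w_k),\qquad\sum_{k=1}^i|\gamma_k|\leq\mu.
\]
The space $H=\lin\{w_1,\dots,w_i\}$ is affinely spanned by vertices of $P$, because $-w_1$ or $0$ is a vertex. Hence $z$ has a preimage in $H\cap\Z^n$. As $\pi_i$ is injective on $H$, this preimage is $\sum_k\gamma_kw_k$, which lies in $\mu\,SP$. The claim follows.

Preimages of linearly independent points are linearly independent, so $\lambda_j(\pi_i(SP))\geq\lambda_j(SP)$ for $j\leq i$. By Theorems~\ref{thm_liu} and~\ref{thm_mink},
\[
\lE_i(P)\leq\vol_i(\pi_i(SP))\leq\prod_{j=1}^i\frac2{\lambda_j(SP)},
\]
and this product is one term of the asserted sum. Finally, if $P=-P$, then $DP=2\,SP$, so that the sum equals $\sigma_i(P)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AlievHenk}
I.~Aliev and M.~Henk, \emph{Minkowski's successive minima in convex and discrete geometry}, Commun. Math. \textbf{31} (2023), no.~2, 35--59.

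\bibitem{BHW}
U.~Betke, M.~Henk and J.M.~Wills, \emph{Successive-minima-type inequalities}, Discrete Comput. Geom. \textbf{9} (1993), no.~2, 165--175.

\bibitem{BHHL}
C.~Bey, M.~Henk, M.~Henze and E.~Linke, \emph{Notes on lattice points of zonotopes and lattice-face polytopes}, Discrete Math. \textbf{311} (2011), 634--644; statements are numbered as in arXiv:1006.5574.

\bibitem{Ehrhart}
E.~Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. \textbf{254} (1962), 616--618.

\bibitem{Gruber}
P.M.~Gruber, \emph{Convex and Discrete Geometry}, Springer, 2007.

\bibitem{HLW}
M.~Henk, E.~Linke and J.M.~Wills, \emph{Minimal zonotopes containing the crosspolytope}, Linear Algebra Appl. \textbf{432} (2010), no.~11, 2942--2952.

\bibitem{Liu}
F.~Liu, \emph{A note on lattice-face polytopes and their Ehrhart polynomials}, Proc. Amer. Math. Soc. \textbf{137} (2009), no.~10, 3247--3258.

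\bibitem{Malikiosis}
R.~Malikiosis, \emph{A discrete analogue for Minkowski's second theorem on successive minima}, Adv. Geom. \textbf{12} (2012), 365--380; arXiv:1001.3729.

\bibitem{Schmidt}
W.M.~Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Mathematics, vol.~785, Springer, 1980.

\bibitem{Shephard}
G.C.~Shephard, \emph{Combinatorial properties of associated zonotopes}, Canad. J. Math. \textbf{26} (1974), 302--321.

\bibitem{Stanley}
R.P.~Stanley, \emph{Enumerative Combinatorics. Vol.~1}, Cambridge Studies in Advanced Mathematics, vol.~49, Cambridge University Press, 1997.

\bibitem{WangXue}
J.~Wang and F.~Xue, \emph{Bounds for lattice points in terms of volume and successive minima}, preprint (2026), arXiv:2610.41125.

\end{thebibliography}

\end{document}
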